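\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\renewcommand{\d}{\textup{\textsf{d}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact extremal functions for sparse minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(H)$ be the supremum of the ratio of edges to vertices over all graphs with no $H$ minor. Hendrey, Norin and Wood (2022) determined $c(H)$ asymptotically for planar graphs $H$. We show that the error in their formula is bounded:
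\[
c(H)=\max\left\{\frac{|V(H)|}{2},\,|V(H)|-\alpha(H)\right\}+O(1).
\]
The same holds for $4$-colourable graphs in any family with strongly sublinear separators. We also give a formula for $c(H)$ that is correct to within $1$ for all large planar graphs of sublinear maximum degree, and is exact for almost all planar graphs.

As a consequence we answer two questions of Reed and Wood (2016) exactly, for large $t$ and $n$. Average degree greater than $2\lfloor 3t/4\rfloor-2$ forces every $t$-vertex planar graph as a minor, average degree greater than $n^2-1$ forces the $n\times n$ grid, and neither bound can be lowered.
\end{abstract}

\section{Introduction}

Given a graph $H$, how dense can a graph be if it has no $H$ minor? Write $\v(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$, and call $\d(G):=\e(G)/\v(G)$ the \emph{density} of $G$. The \emph{extremal function} $c(H)$ is the supremum of the densities of non-null graphs with no $H$ minor.

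This supremum is finite by a theorem of Mader~\cite{Mad67}. It is known asymptotically for complete graphs~\cite{Tho01}, for polynomially dense graphs~\cite{MT05}, and for almost all graphs of a given large density~\cite{NRTW20,TW22}. Exact values are much scarcer. Apart from individual small graphs, the main examples are the following highly structured families:
\begin{itemize}
\item paths and cycles~\cite{EG59};
\item $K_{2,n}$~\cite{CRS11}, and $K_{3,n}$ for large $n$~\cite{KP10};
\item disjoint unions of odd cycles~\cite{CLNWY17}, and of many copies of a complete graph~\cite{Tho08}.
\end{itemize}
In this paper we determine $c(H)$ exactly for graphs $H$ that have no such special form.

A family $\F$ has \emph{strongly sublinear separators}, or is \emph{s.s.s.}, if it is closed under subgraphs and, for some $\delta>0$, every $n$-vertex member has a set of $O(n^{1-\delta})$ vertices whose deletion leaves components of order at most $2n/3$. Proper minor-closed families are examples~\cite{AST90}. Let $\alpha(H)$ be the independence number of $H$ and let $\tau(H):=\v(H)-\alpha(H)$ be its vertex cover number. Our starting point is the following result of Hendrey, Norin and Wood. Closely related bounds were found independently by Haslegrave, Kim and Liu~\cite{HKL22}.

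\begin{thm}[{\cite[Theorems 1.1 and 1.3]{HNW22}}]\label{t:HNW}
Let $\F$ be an s.s.s.\ family. The following hold for $H\in\F$ as $\v(H)\to\infty$.
\begin{enumerate}[(a)]
\item If $H$ is $4$-colourable, then $c(H)=(1+o(1))\max\{\v(H)/2,\tau(H)\}$.
\item If $\F$ is closed under disjoint unions and $r:=\sup_{J\in\F}\tau(J)/\v(J)\geq\frac23$, then $c(H)\leq(r+o(1))\,\v(H)$.
\end{enumerate}
\end{thm}

Our first result replaces the error $o(\v(H))$ in (a) by a constant.

\begin{thm}\label{t:additive}
For every s.s.s.\ family $\F$ there exists $C$ such that for every $4$-colourable $H\in\F$,
\[
c(H)\leq\max\{\v(H)/2,\tau(H)\}+C.
\]
\end{thm}

This applies to all planar graphs by the Four Colour Theorem~\cite{RSST97}. For $H=K_{s,n}$ with $s$ fixed, a bound of this precision is due to Kostochka and Prince~\cite{KP08}.

To state exact results we need lower bounds that take the small separations of $H$ into account. Let $t:=\v(H)$, and let $\ell_k(H)$ be the least $\ell$ such that deleting at most $k$ vertices from $H$ can leave all components with at most $\ell$ vertices. Suppose that $\ell_k(H)\geq2$, and join $K_k$ completely to many disjoint copies of $K_{\ell_k(H)-1}$. This graph has no $H$ minor, because at most $k$ branch sets can meet $K_k$. Hence $c(H)\geq k-1+\ell_k(H)/2$. Taking $k=\tau(H)-1$ gives $c(H)\geq\tau(H)-1$. We collect the small values of $k$, together with the density of $K_{t-1}$, in the parameter
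\[
\beta(H):=\max\left\{\frac t2-1,\ \max_{1\leq k\leq\sqrt t}\left(k-1+\frac{\ell_k(H)}2\right)\right\}.
\]
Thus $c(H)\geq\max\{\beta(H),\tau(H)-1\}$ for $t\geq6$. Within an s.s.s.\ family only boundedly many $k$ matter (Lemma~\ref{l:cut}), so $\beta(H)$ can be computed in polynomial time.

\begin{thm}\label{t:planar}
There exists $\eps>0$ such that every planar graph $H$ with $\v(H)\geq1/\eps$ and maximum degree at most $\eps\,\v(H)$ satisfies
\[
\max\{\beta(H),\tau(H)-1\}\leq c(H)\leq\max\{\beta(H),\tau(H)\}.
\]
If in addition $H$ has an induced subgraph on $\alpha(H)+2$ vertices whose edge set is a matching of size two, then
\begin{equation}\label{e:exact}
c(H)=\max\{\beta(H),\tau(H)-1\}.
\end{equation}
\end{thm}

The two bounds coincide whenever $\tau(H)\leq\v(H)/2-1$, and also whenever $H$ is $3$-connected and bipartite. The additional hypothesis holds if $H$ has two disjoint triangles, each joined to the rest of $H$ by a single edge. With high probability a uniformly random labelled planar graph has such triangles~\cite{MSW05} and has logarithmic maximum degree~\cite{MR08}. So \eqref{e:exact} holds for almost all planar graphs. Theorem~\ref{t:stars} below is a version of Theorem~\ref{t:planar} for general s.s.s.\ families.

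Neither the degree condition nor the additional hypothesis can simply be omitted; see Examples~\ref{x:squares} and~\ref{x:hub}. The degree condition can be traded for a stronger form of the other hypothesis.

\begin{thm}\label{t:hubs}
For every $\gamma>0$ and all sufficiently large $t$ the following holds. Let $H$ be a $t$-vertex planar graph with $\tau(H)\geq(\frac12+\gamma)t$. If $H$ has an induced subgraph of maximum degree at most $1$ on at least $\alpha(H)+\gamma t$ vertices, then $c(H)=\tau(H)-1$.
\end{thm}

Reed and Wood~\cite{RW16} asked which average degree forces all $t$-vertex planar graphs as minors, and which forces a square grid. Both questions were answered asymptotically in~\cite{HKL22,HNW22}. We obtain the exact answers.

\begin{cor}\label{c:RW}
The following hold for all sufficiently large $t$ and $n$.
\begin{enumerate}[(a)]
\item The maximum of $c(H)$ over all $t$-vertex planar graphs $H$ is $\lfloor3t/4\rfloor-1$.
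\item If $H$ is the $n\times n$ grid, then $c(H)=(n^2-1)/2$.
\end{enumerate}
\end{cor}

Reed and Wood posed the first question also for graphs of given treewidth and for graphs with no $K_k$ minor. Our last result, which sharpens Theorem~\ref{t:HNW}(b), covers these families.

\begin{thm}\label{t:family}
Let $\F$ be an s.s.s.\ family that contains $K_4$ and is closed under disjoint unions. Then
\[
\max_{H\in\F,\ \v(H)=t}c(H)\ =\ \max_{H\in\F,\ \v(H)=t}\tau(H)+O(1).
\]
\end{thm}

For treewidth at most $k$, where $k\geq3$, the right side is $\frac{k}{k+1}t+O(1)$. For $K_k$-minor-free graphs the maximum of $\tau$ is not known in general, and the value predicted by Hadwiger's conjecture is now known to be wrong for some $k$~\cite{OAI26}.

We do not determine $c(H)$ for every planar graph. A gap of at most $1$ remains in Theorem~\ref{t:planar}, and a bounded gap remains in general. Our proofs give no explicit values for the constants.

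The closest earlier exact result for a broad class is due to Norin and Turcotte~\cite{NT23}. They showed that \emph{minimum} degree $\v(H)-1$ forces $H$ as a minor if $H$ is a large bipartite graph of bounded degree in an s.s.s.\ family. We follow them in passing to a well-connected part of the host and dividing the argument according to its order. A density assumption permits hosts of half that minimum degree, and there are two different extremal structures to recognise.

The paper is organised as follows. Section~\ref{s:planar} derives Theorem~\ref{t:planar} and Corollary~\ref{c:RW} from the other results. Sections~\ref{s:decomp} and~\ref{s:conn} set up a minimal counterexample and find well-connected \emph{pieces} in it. Section~\ref{s:stab} shows that a piece with $O(\v(H))$ vertices is almost complete; the idea is to embed a small fraction of $H$ cheaply and apply Theorem~\ref{t:HNW} to the remainder. Section~\ref{s:complete} gives a tool for embedding with no vertices to spare. Sections~\ref{s:small} and~\ref{s:large} treat small and large pieces respectively.

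\subsection{Notation}

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]:=X\cup N(X)$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{model} of $J$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $J$, so that adjacent vertices receive sets joined by an edge. An \emph{embedding} is an injective homomorphism. A \emph{degeneracy order} of a $d$-degenerate graph is a vertex ordering in which each vertex has at most $d$ earlier neighbours.

We write $t,\alpha,\tau,\beta,\ell_k$ for the parameters of $H$, and $\Delta$ for its maximum degree. We fix a maximum independent set $I$ of $H$ and put $T:=V(H)\setminus I$.

\section{Exact values for planar graphs}\label{s:planar}

For $j\geq1$, let $s_j=s_j(H)$ be the least $s\geq1$ such that $H$ has an induced subgraph on $\alpha+j$ vertices in which at most $j$ components have an edge, and each of these is a star with at most $s$ leaves. Put $s_j=\infty$ if there is no such $s$.

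\begin{thm}\label{t:stars}
For every s.s.s.\ family $\F$ there exist $\eps>0$ and $j_0$ with the following property. Let $H\in\F$ be $4$-colourable, with $t\geq1/\eps$ and $\Delta\leq\eps t$. Then either $c(H)=\max\{\beta,\tau-1\}$, or $\tau\geq0.49t$ and
\[
c(H)\leq\tau-j+\frac{s_j-1}{2}\qquad\text{for some }1\leq j\leq j_0.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:planar}]
By Theorem~\ref{t:stars} we may assume that $\tau\geq0.49t$. There are at most $2t-4\leq4.1\tau$ edges between $T$ and $I$. So at least $0.18\tau$ vertices of $T$ have at most four neighbours in $I$. Each of these is adjacent to, or shares a neighbour in $I$ with, at most $5\Delta$ others. For small $\eps$ a greedy choice therefore gives $s_j\leq4$ for all $j\leq j_0$. The bounds in Theorem~\ref{t:stars} with $j\geq3$ are then less than $\tau-1$, and so
\begin{equation}\label{e:two}
c(H)\leq\max\left\{\beta,\ \tau-1+\frac{s_1-1}2,\ \tau-2+\frac{s_2-1}2\right\},\qquad s_1,s_2\leq4.
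\end{equation}
The additional hypothesis gives $s_1=s_2=1$, which proves \eqref{e:exact}.

If $s_1\leq3$, then \eqref{e:two} gives $c(H)\leq\max\{\beta,\tau\}$. If $s_1=4$, it suffices to show that $\tau+\frac12\leq\beta$. In this case every vertex of $T$ has at least four neighbours in $I$, so $4\tau\leq2t-4$. If this inequality is strict, then $\tau+\frac12\leq\frac t2-1\leq\beta$. Otherwise $H$ has a spanning bipartite planar subgraph with $2t-4$ edges, and such a graph is $2$-connected. Hence $\ell_1=t-1$ and $\beta\geq\frac{t-1}2=\tau+\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:RW}]
(a) The Four Colour Theorem gives $\tau\leq\lfloor3t/4\rfloor$ for planar $H$. Equality holds for a disjoint union of copies of $K_4$ and at most one smaller clique, which gives the lower bound.

If $\alpha\geq0.26t$, the upper bound follows from Theorem~\ref{t:additive}. Assume that $\alpha<0.26t$. Planar graphs are acyclically $5$-colourable~\cite{Bor79}, so $H$ has an induced forest on at least $2t/5$ vertices. Root its components. Repeatedly choose a deepest vertex whose subtree has at least three vertices, delete this vertex, and set aside the rest of its subtree. This deletes at most a third of the forest and leaves components of order at most two. Hence $H$ has an induced subgraph of maximum degree at most $1$ on at least $4t/15\geq\alpha+0.006t$ vertices. Theorem~\ref{t:hubs} gives $c(H)=\tau-1$.

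(b) Here $t=n^2$, $\tau=\lfloor t/2\rfloor$ and $\ell_1=t-1$. For $2\leq k\leq n$, a diagonal of $k$ vertices cuts off a corner with $\binom k2\geq k-1$ vertices, so $\ell_k\leq t-2k+1$. Hence $\beta=(t-1)/2$. If $n$ is odd, then $\tau=\beta$ and Theorem~\ref{t:planar} applies. If $n$ is even, take $I$ to be a side of the bipartition. Then $T$ contains a corner, so $s_1\leq2$, and \eqref{e:two} gives $c(H)\leq\tau-\frac12=\beta$.
\end{proof}

\begin{example}\label{x:squares}
Let $H$ be a disjoint union of many $4$-cycles. Then $\beta=\tau-1$. However $\ell_{\tau-1}=3$, so $c(H)\geq\tau-\frac12$ and \eqref{e:exact} fails.
\end{example}

\begin{example}\label{x:hub}
Take a long even cycle, attach a leaf to every second vertex, and add a vertex $u$ adjacent to all others. The resulting graph $H$ is planar, with $\tau=(t+2)/3$, $\ell_1=t-1$, $\ell_2=t-3$ and $\ell_3\leq t/2$. Thus $\max\{\beta,\tau\}=(t-1)/2$.

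Join $K_2$ completely to many copies of $K_{t-3}$, and in each copy delete the two edges between one vertex and $K_2$. In a model of $H$, the branch set of $u$ would meet $K_2$, and $t-3$ other branch sets would fill one copy. This is impossible, since $u$ is adjacent to every other vertex of $H$. So $c(H)\geq\frac t2-\frac2{t-3}>\max\{\beta,\tau\}$.
\end{example}

\section{Decompositions}\label{s:decomp}

Fix an s.s.s.\ family $\F$. Closing $\F$ under disjoint unions preserves this property, so we assume that it is so closed. A \emph{decomposition} of $H$ is a collection of subgraphs, called \emph{bags}, whose union is $H$. Its \emph{excess} is the sum of the orders of the bags minus $\v(H)$.

\begin{lem}[{\cite[Lemma 7.1]{HNW22}}]\label{l:decomp}
For every $\eps>0$ there exists $C$ such that every $H\in\F$ has a decomposition with bags of order at most $C$ and excess at most $\eps\,\v(H)$.
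\end{lem}

It follows that there is an integer $d\geq1$ such that all graphs in $\F$ are $d$-degenerate.

Apply Lemma~\ref{l:decomp} with $\eps/2$. The \emph{cell} of a bag is the set of its vertices that lie in no other bag. The cells are disjoint, no edge joins two of them, and they cover all but $\eps t$ vertices. They also satisfy $|N[W]|\leq C$ for each cell $W$, and $\sum_W|N(W)|\leq\eps t$.

\begin{lem}\label{l:cut}
There exists $k_0$ such that if $H\in\F$ and $k_0\leq k\leq t/20$, then there are disjoint sets $R,S\subseteq V(H)$ with $N(R)\subseteq S$, $|S|=k$ and $3k<|R|\leq4k$. Consequently $\beta\leq t/2+O(1)$.
\end{lem}

\begin{proof}
Take cells with $\eps=1/100$, and let $k_0:=C$. The cells with $|N(W)|\leq|W|/10$ cover at least $0.89t$ vertices. Let $R$ be a minimal union of these with $|R|>3k$. Then $|R|\leq4k$ and $|N(R)|\leq k$, so $S$ exists. Hence $\ell_k\leq t-4k$, and such $k$ contribute less than $t/2-1$ to the maximum defining $\beta$.
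\end{proof}

\begin{lem}\label{l:forest}
There exists $\gamma>0$ such that every $H\in\F$ with $\tau\geq t/3$ has an induced subgraph on at least $\alpha+\gamma t$ vertices whose components are stars with at most $12d$ leaves.
\end{lem}

\begin{proof}
At least $t/6$ vertices of $T$ have degree at most $12d$. Among them is an independent set $T_1$ with $|T_1|\geq\gamma_1t$, where $\gamma_1:=1/(6d+6)$. Let $n_D$ be the number of vertices of degree greater than $D$. We have $\sum_{D\geq1}n_D\leq2dt$, and the harmonic series diverges. So there is $D\geq1$, bounded in terms of $d$, with $n_D\leq\gamma_1t/(26dD)$.

Let $I'$ be the set of vertices of $I$ of degree at most $D$. Greedily choose $T_2\subseteq T_1$ with $|T_2|\geq\gamma_1t/(13dD)$ such that no two of its vertices have a common neighbour in $I'$. Then $H[I'\cup T_2]$ is as required.
\end{proof}

The next lemma splits a linear gain over $\alpha$ into gains of bounded size.

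\begin{lem}\label{l:useful}
For every $\gamma>0$ there exists $C$ such that the following holds. If $H\in\F$ and $P\subseteq V(H)$ with $|P|\geq\alpha+\gamma t$, then there are at least $\gamma t/(3C)$ disjoint, pairwise non-adjacent sets $W$ with
\[
|N[W]|\leq C\qquad\text{and}\qquad|P\cap W|\geq|I\cap W|+|N(W)|+1.
\]
\end{lem}

\begin{proof}
Take cells with $\eps=\gamma/3$. The numbers $|P\cap W|-|I\cap W|-|N(W)|$ sum to at least $\gamma t/3$, and each is at most $C$.
\end{proof}

\section{Minimal counterexamples and connectivity}\label{s:conn}

We prove Theorems~\ref{t:additive}, \ref{t:stars}, \ref{t:hubs} and~\ref{t:family} together. Put $j_0:=24d+1$. If one of the theorems fails, then there is a sequence of graphs $H\in\F$ with $t\to\infty$, and of real numbers $f<c(H)$, in the corresponding one of the following situations.
\begin{enumerate}[(S1)]
\item $H$ is $4$-colourable and $f-\max\{t/2,\tau\}\to\infty$.
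\item $H$ is $4$-colourable, $\Delta=o(t)$ and $f\geq\max\{\beta,\tau-1\}$. If $\tau\geq0.49t$, then also $f\geq\tau-j+(s_j-1)/2$ for all $1\leq j\leq j_0$.
\item $H$ satisfies the hypotheses of Theorem~\ref{t:hubs} for a fixed $\gamma$, and $f=\tau-1$.
\item $r:=\sup_{J\in\F}\tau(J)/\v(J)\geq\frac34$, $f\geq rt-o(t)$ and $f-\tau\to\infty$.
\end{enumerate}
In (S4) we have $r<1$, since graphs in $\F$ are $(d+1)$-colourable.

From now on all asymptotic notation refers to this sequence, and we pass to subsequences without comment. A bound stated for all vertices of a set is meant uniformly. If objects with error $\gamma$ exist for every fixed $\gamma>0$, then by diagonalisation they exist with error $o(1)$.

Let $c_0:=\max\{t/2,\tau\}$ in (S1)--(S3), and $c_0:=rt$ in (S4). Then $\max\{t/2,\tau\}\leq c_0\leq t$ and $f\geq\tau-1$. By Theorem~\ref{t:HNW}, $f=c_0+o(t)$.

Fix a decomposition of $H$ with bags of order at most $\log\log t$ and excess $\xi=o(t)$. Let $H^\circ\in\F$ be the disjoint union of the bags. It has $t+o(t)$ vertices and vertex cover number $\tau+o(t)$. For fixed $0<\lambda\leq1$, a \emph{$\lambda$-part} of $H^\circ$ is a union of bags with $\lambda t+o(t)$ vertices and vertex cover number $\lambda\tau+o(t)$. Assigning bags at random partitions $H^\circ$ into such parts in any fixed proportions. By Theorem~\ref{t:HNW},
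\begin{equation}\label{e:part}
c(H')\leq\lambda c_0+o(t)\qquad\text{for every $\lambda$-part $H'$.}
\end{equation}

Following Mader~\cite{Mad68}, let $G$ be minor-minimal among the graphs with no $H$ minor and with $\e(G)>f\,\v(G)$. Deleting vertices, deleting an edge and contracting an edge give, respectively:
\begin{enumerate}[(G1)]
\item every non-empty set $X\subseteq V(G)$ meets more than $f|X|$ edges;
\item every subgraph $G'$ of $G$ has at most $f\,\v(G')+1$ edges;
\item the ends of every edge have more than $f-1$ common neighbours.
\end{enumerate}

Choose an integer $\sigma=o(t)$ with $\xi+\log t=o(\sigma)$. A set $X\subseteq V(G)$ is \emph{inseparable} if no two of its vertices can be separated in $G$ by deleting fewer than $\sigma$ other vertices. A \emph{piece} is a non-empty inseparable set $X$ with $|N(X)|\leq4\sigma$. The next lemma is essentially the one used in~\cite[Section~2]{NT23}.

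\begin{lem}\label{l:piece}
Let $b\in\{2\sigma,4\sigma\}$. Every non-empty set $X_0$ with $|N(X_0)|\leq b$ contains a piece $X$ with $|N(X)|\leq b$.
\end{lem}

\begin{proof}
Let $X\subseteq X_0$ be minimal and non-empty with $|N(X)|\leq b$. Suppose that $|Z|<\sigma$ and that two components of $G-Z$ meet $X$. One of them, say $K$, contains at most $b/2$ vertices of $N(X)$. Then $|N(X\cap K)|\leq|Z|+b/2\leq b$, contrary to the choice of $X$.
\end{proof}

Inside an inseparable set we may exclude $H^\circ$ instead of $H$. The proof adapts \cite[Lemmas 6.1 and 6.5]{HNW22}; the random reservoir goes back to Thomason~\cite{Tho01}.

\begin{lem}\label{l:glue}
If $W$ is inseparable and $|W|=O(t)$, then $G[W]$ has a subgraph that has no $H^\circ$ minor and contains all but $o(t^2)$ edges of $G[W]$.
\end{lem}

\begin{proof}
Fix a small $\gamma>0$. Starting from $G[W]$, repeatedly delete a vertex of degree less than $\gamma t$ or, if there is none, a cutset of fewer than $\gamma^2t$ vertices of some component. A step of the second kind creates at least two components, each with at least $\gamma t/2$ vertices. These components form a laminar family, so there are at most $2|W|/(\gamma t)$ such steps. We lose at most $\gamma t|W|+2\gamma|W|^2$ edges in total. What remains has $K=O(1)$ components $G_1,\dots,G_K$, each $\gamma^2t$-connected. We may assume that $K\geq1$.

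Choose $s:=\lfloor\sigma/K\rfloor$ vertices in each of $G_2,\dots,G_K$. By inseparability and Menger's theorem, there are disjoint paths from all the chosen vertices to $G_1$. Contract edges of these paths to obtain a minor $G'$ of $G$ that has $\bigcup_iG_i$ as a spanning subgraph. Join $i$ to $i'$ if $G'$ has a matching of size at least $s/K^2$ between $G_i$ and $G_{i'}$. The paths show that this graph on $\{1,\dots,K\}$ is connected.

Hence, for some fixed $\delta>0$, deleting any $\delta\sigma$ vertices from $G'$ leaves a graph of bounded diameter. So any two non-adjacent vertices of $G'$ are joined by $\Omega(\sigma)$ internally disjoint paths of bounded length. Put each vertex into a set $R$ independently with probability $\gamma$. By the Chernoff bound, we can choose $R$ with $|R|\leq2\gamma|W|$ so that for each such pair, $\Omega(\sigma)$ of the paths have all their internal vertices in $R$.

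Suppose that $\bigcup_iG_i-R$ has a model of $H^\circ$. Since $\xi=o(\sigma)$, we can greedily join the branch sets of the copies of each vertex of $H$, using $\xi$ internally disjoint paths through $R$ in total. This gives an $H$ minor in $G$, a contradiction. So $\bigcup_iG_i-R$ has no $H^\circ$ minor. It omits at most $\gamma t|W|+4\gamma|W|^2$ edges of $G[W]$, and $\gamma$ was arbitrary.
\end{proof}

\section{Stability}\label{s:stab}

We use the following theorem of Erd\H{o}s~\cite{Erd64}. For fixed $i\geq2$, an $i$-partite $i$-uniform hypergraph with parts of size at most $n$ and with $\Omega(n^i)$ edges has a complete $i$-partite subhypergraph with parts of size $\Omega((\log n)^{1/(i-1)})$.

\begin{lem}\label{l:stab}
Let $G_0$ have $n=O(t)$ vertices, density at least $c_0-o(t)$, and no $H^\circ$ minor. Then we are in (S1) or (S2), $c_0=t/2+o(t)$, and $n=t+o(t)$.
\end{lem}

\begin{proof}
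By \eqref{e:part}, every subgraph of $G_0$ has density at most $c_0+o(t)$. So $\d(G_0)=c_0+o(t)$. Moreover, all but $o(n)$ vertices have degree at least $c_0-o(t)$, since otherwise deleting vertices of low degree would raise the density by $\Omega(t)$. Put
\[
\theta:=\frac{c_0}n,\qquad x(v):=\frac{\max\{\deg(v)-c_0,0\}}n.
\]
Then $\theta=\Omega(1)$, $0\leq x\leq1-\theta$, and the mean of $x$ is $\theta+o(1)$.

Fix $\eps>0$, and then a sufficiently small $\lambda>0$. We claim that no model of a $\lambda$-part has vertex set $Z$ with
\begin{equation}\label{e:cheap}
|Z|\leq3\lambda t\qquad\text{and}\qquad\sum_{v\in Z}x(v)\leq(1-\eps)\lambda c_0.
\end{equation}
Indeed, we would have
\begin{align*}
\e(G_0-Z)&\geq c_0(n-|Z|)-n\sum_{v\in Z}x(v)-o(t^2)\\
&\geq(1-\lambda)c_0(n-|Z|)+\lambda c_0(\eps n-|Z|)-o(t^2).
\end{align*}
So $G_0-Z$ would have density at least $(1-\lambda)c_0+\Omega(t)$. By \eqref{e:part} it would contain the rest of $H^\circ$ as a minor, a contradiction.

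Suppose that $G_0$ has $\Omega(n^i)$ cliques $(u_1,\dots,u_i)$ with $x(u_l)\leq x_l$ for each $l$, where the $x_l$ are constants. By Erd\H{o}s's theorem, $G_0$ has a complete $i$-partite subgraph with parts $U_1,\dots,U_i$ of size $\lceil\log\log t\rceil$ such that $x\leq x_l$ on $U_l$. This remains true after deleting any $3\lambda t$ vertices, if $\lambda$ is small. So we can build a model of a $\lambda$-part by placing each bag $J$ in such a subgraph in turn. We do this in three ways.

First let $i=2$ and $x_1\leq x_2$. Represent each vertex of a maximum independent set of $J$ by a vertex of $U_1$, and each other vertex by an edge between $U_1$ and $U_2$. If $J$ is $4$-colourable, an independent set containing at least a quarter of the other vertices can be represented by single vertices of $U_2$ instead. Up to an error of $o(t)$, the sum in \eqref{e:cheap} is at most
\[
\lambda\left(tx_1+\tau(x_2-\tfrac14x_1)\right)\ \text{ in (S1)--(S3)},\qquad\lambda(tx_1+\tau x_2)\ \text{ in (S4)}.
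\]
Both are at most $\lambda c_0(\kappa x_1+x_2)$, where $\kappa:=\frac74$ in (S1)--(S3) and $\kappa:=1/r$ in (S4). Grouping edges by the approximate values of $x$ at their ends, we conclude that all but $o(n^2)$ edges $uv$ with $x(u)\leq x(v)$ satisfy
\begin{equation}\label{e:edge}
\kappa x(u)+x(v)\geq1-o(1).
\end{equation}

Second, in (S1)--(S3) let $i=4$, and embed each bag using a $4$-colouring with randomly permuted colours. Each of the four parts is then used $\lambda t/4+o(t)$ times in total. So all but $o(n^4)$ cliques $(u_1,\dots,u_4)$ satisfy
\begin{equation}\label{e:four}
x(u_1)+\dots+x(u_4)\geq\frac{4c_0}t-o(1)\geq2-o(1).
\end{equation}

Third, in (S4) let $i=5$. Removing a maximum independent set five times shows that $J$ has a $5$-colourable induced subgraph on at least $(1-r^5)\v(J)$ vertices. Embed this subgraph, and represent each other vertex by an edge. This uses at most $(1+r^5)\v(J)$ vertices. So if $G_0$ has $\Omega(n^5)$ copies of $K_5$, then
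\begin{equation}\label{e:five}
(1+r^5)(1-\theta)\geq r-o(1).
\end{equation}

All but $o(n)$ vertices have degree at least $c_0-o(t)$, lie in only $o(n)$ edges violating \eqref{e:edge} and, in (S1)--(S3), lie in only $o(n^3)$ cliques violating \eqref{e:four}. Let $u_1$ have minimum degree among these vertices. We now replace bounded quantities by their limits. Put $x_0:=x(u_1)$ and $p:=\deg(u_1)/n=x_0+\theta$. By \eqref{e:edge}, almost all neighbours of $u_1$ have $x\geq1-\kappa x_0$. Since $x\leq1-\theta$, this implies $x_0>0$. Averaging $x$ gives
\[
\theta\geq p(1-\kappa x_0)+(1-p)x_0=\theta+x_0\big(2-(1+\kappa)p\big).
\]
Hence $p\geq2/(1+\kappa)$.

In (S4) we get $2\theta\geq p\geq2r/(1+r)\geq\frac67$. So $G_0$ has $\Omega(n^5)$ copies of $K_5$, and \eqref{e:five} gives $1+r^5-r-r^2\geq0$. This function of $r$ is convex on $[\frac34,1]$, negative at $\frac34$ and zero at $1$. As $\frac34\leq r<1$, we have a contradiction.

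In (S1)--(S3) we get $p\geq\frac8{11}$. For $l=2,3,4$ in turn, choose a common neighbour $u_l$ of $u_1,\dots,u_{l-1}$ as follows. Discard the vertices excluded at earlier steps. Also discard $o(n)$ further vertices, so that any remaining choice of $u_l$ leaves only $o(n^{4-l})$ extensions of $(u_1,\dots,u_l)$ to a clique violating \eqref{e:four}. Among the remaining common neighbours take one of minimum degree. Then $(u_1,\dots,u_4)$ satisfies \eqref{e:four}.

Put $q_l:=1-\deg(u_l)/n$, so that $\frac3{11}\geq q_1\geq\dots\geq q_4$. Almost all common neighbours of $u_1,\dots,u_{l-1}$ have at most $q_ln$ non-neighbours, and at most $q_ln$ of them are non-adjacent to $u_l$. Averaging the numbers of non-neighbours gives
\[
1-2\theta\leq q_1^2+q_2^2+q_3^2+q_4.
\]
Also \eqref{e:four} says that $q_1+\dots+q_4\leq2(1-2\theta)$. Together these give
\[
\tfrac5{11}(q_1+q_2+q_3)\leq q_4\leq\tfrac13(q_1+q_2+q_3).
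\]
So all $q_l$ are zero and $\theta=\frac12$. Now \eqref{e:four} gives $c_0=t/2+o(t)$, which excludes (S3), and $n=c_0/\theta=t+o(t)$.
\end{proof}

\section{Completing an embedding}\label{s:complete}

As in the work of Alon and F\"uredi~\cite{AF92}, and in~\cite{NT23}, we embed the last vertices by a matching. Hall's theorem has the following consequence.
\begin{enumerate}[(H)]
\item Consider a bipartite graph with sides of equal size. If each vertex on one side has at most $p$ non-neighbours on the other, and each vertex on the other side has degree at least $p$, then there is a perfect matching.
\end{enumerate}
The point of the next lemma is that it wastes no vertices when $\sum_aq_a$ is bounded.

\begin{lem}\label{l:complete}
Let $J$ be a graph with $O(t)$ vertices, and let $L$ be an independent set of vertices of degree $O(1)$ in $J$. Let $L'\subseteq L$ be a set of $\Omega(t)$ vertices whose neighbours all have degree $o(t)$. Let $A$ be a set of vertices in a graph $G_0$, let $z\geq0$ be an integer, and let $0\leq q_a\leq1-\Omega(1)$ for $a\in A$, with $\sum_aq_a=O(z+1)$. Suppose that an embedding $\phi$ of $J-L$ in $G_0$ is built one vertex at a time by a random process such that:
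\begin{enumerate}[(i)]
\item the image of each vertex of $N(L)$ has $o(t)$ non-neighbours in $A$;
\item for $w\in N(L')$ and $a\in A$, given all earlier choices, $\phi(w)$ is adjacent to $a$ with probability at least $1-q_a$;
\item at least $|L|+z$ vertices of $A$ are not used by $\phi$.
\end{enumerate}
Then some outcome $\phi$ extends to an embedding of $J$ that maps $L$ into $A$.
\end{lem}

\begin{proof}
Say that $a\in A$ \emph{fits} $u\in L$ if $a$ is adjacent to the images of all neighbours of $u$. Fix $a$. By (ii), the events that $\phi(w)$ is adjacent to $a$, for $w\in N(L')$, can be coupled to contain independent events $E_w$ of probability $1-q_a$. Let $X$ count the $u\in L'$ such that $E_w$ holds for all neighbours $w$ of $u$. Then $a$ fits at least $X$ vertices, and $\mathbb{E}X=\Omega(t)$.

Each indicator in the sum $X$ has variance $O(q_a)$ and is independent of all but $o(t)$ of the others. So $X$ has variance $o(q_at^2)$. By Chebyshev's inequality there is a fixed $\delta>0$ such that $a$ fits fewer than $\delta t$ vertices with probability $o(q_a)$.

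The expected number of such $a$ is $o(z+1)$, so in some outcome there are at most $z$. By (iii) we can then choose $|L|$ unused vertices of $A$, each of which fits at least $\delta t$ vertices. By (i), each $u\in L$ is fitted by all but $o(t)$ of them. Now apply (H).
\end{proof}

\section{Small pieces}\label{s:small}

In this section we assume that all pieces have $O(t)$ vertices and derive a contradiction. We first find rooted models in almost complete graphs. If $J$ and $G_0$ have \emph{roots}, matched by a given bijection, then a model of $J$ in $G_0$ is \emph{rooted} if the branch set of each root contains the corresponding root of $G_0$.

\begin{lem}\label{l:rooted}
Let $G_0$ have $k=o(t)$ roots, $m=t+o(t)$ other vertices, and minimum degree at least $0.49t$. Suppose that $M=o(t^2)$, where $M$ is the number of non-adjacent pairs that do not consist of two roots. Let $J$ be an $O(1)$-degenerate graph of maximum degree $o(t)$, with $k$ roots and $\ell$ other vertices. Then $J$ has a rooted model in $G_0$ if either
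\begin{enumerate}[(a)]
\item $\ell+2k\leq m-\lfloor2M/m\rfloor$, or
\item $\ell\leq m-\lfloor2M/m\rfloor$, $k=O(1)$, and the roots of $J$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
By adding isolated vertices we may assume that $\ell\geq t/2$. In case (a), let $J':=J$ and let $Z$ be the set of roots of $J$. In case (b), let $J'$ be $J$ without its roots, and let $Z$ be the set of their neighbours. In both cases $|Z|=o(t)$. So $J'-Z$ has an independent set $L$ of $\Omega(t)$ vertices that have degree $O(1)$ in $J'$.

All but $o(t)$ non-roots of $G_0$ have $o(t)$ non-neighbours; call these vertices \emph{good}. Partition the good vertices into $O(1)$ classes of size at most $|L|/2$. In case (b), do this so that vertices in the same class are adjacent to the same roots. The classes of size at least $\delta t$ cover at least $0.95m$ vertices, for a small fixed $\delta>0$.

By averaging, one such class $U$ is incident with at most $M|U|/(0.95m)$ non-adjacent pairs whose other vertex is not good. Let $D$ be the set of vertices that are not good and have more than $0.9|U|$ non-neighbours in $U$. Then $|D|\leq1.2M/m$. So the integer $z:=\lfloor2M/m\rfloor-|D|$ satisfies $z\geq0$ and $M/m=O(z+1)$.

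Choose distinct good neighbours $v_s$ for all roots $s$ in case (a), and for the roots $s\in D$ in case (b). Let $A$ consist of the non-roots that are neither in $D$ nor of the form $v_s$. In both cases $|A|\geq\v(J')+z$.

We seek an embedding of $J'$ in $G_0[A]$ that maps $Z$ into $U$. In case (a) we require the image of each root to be adjacent to the corresponding $v_s$. In case (b) we require the image of each vertex of $Z$ to be adjacent to every $v_s$; note that the roots outside $D$ are adjacent to all of $U$. In either case such an embedding extends to a rooted model of $J$.

Choose $L'\subseteq L$ with $|L'|=\Omega(t)$, small enough that $Q:=Z\cup N(L')$ has at most $0.01|U|$ vertices. Embed $J'-L$ in a degeneracy order, using only good vertices of $A$. Each image must be adjacent to $O(1)$ given good vertices, which excludes $o(t)$ choices. Map each vertex of $Q$ to a uniformly random available vertex of $U$; at least $0.98|U|$ are available. Map each other vertex to any available vertex outside $U$; at least $|L|-|U|-o(t)>0$ are available.

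For $a\in A$, let $q_a:=|U\setminus N(a)|/(0.98|U|)$. Then $q_a\leq0.92$ and $\sum_aq_a=O(M/m+1)=O(z+1)$. Lemma~\ref{l:complete} completes the embedding.
\end{proof}

Let $X$ be a piece. By (G1), $G[X]$ has minimum degree and density at least $f-o(t)$. By Lemmas~\ref{l:glue} and~\ref{l:stab}, we are in (S1) or (S2), $|X|=t+o(t)$, and $G[X]$ has $o(t^2)$ non-adjacent pairs. It follows that $G[X]$ stays connected when $o(t)$ vertices are deleted. So each piece is contained in exactly one side of any separation of order $o(t)$.

The next proof is the standard uncrossing argument for tangles; see~\cite{RS91}.

\begin{lem}\label{l:leaf}
Either $V(G)=N[X]$ for some piece $X$, or $G$ has a separation $(A,B)$ of order $k\leq2\sigma$ such that:
\begin{itemize}
\item $A\setminus B$ contains a piece and $|A|=t+o(t)$;
\item each vertex of $A\cap B$ has a neighbour in $A\setminus B$;
\item $G[B]$ has $k$ disjoint paths from $A\cap B$ to a piece $X'\subseteq B$.
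\end{itemize}
\end{lem}

\begin{proof}
Call a separation $(A,B)$ of order at most $2\sigma$ \emph{efficient} if, for some pieces $X$ and $X'$, it has minimum order subject to $X\subseteq A$ and $X'\subseteq B$. By Lemma~\ref{l:piece} there is a piece $X_0$ with $|N(X_0)|\leq2\sigma$. If $V(G)\neq N[X_0]$, then $V(G)\setminus N[X_0]$ contains another piece. So we may assume that efficient separations exist.

Choose an efficient $(A,B)$, with pieces $X\subseteq A$ and $X'\subseteq B$, such that $|A|$ is minimum. Menger's theorem gives disjoint paths from $X$ to $X'$, one through each vertex of $A\cap B$. This proves the third statement. A vertex of $A\cap B$ with no neighbour in $A\setminus B$ is not in $X$, so it could be removed from $A$. This proves the second.

The set $A\setminus B$ contains a piece $X_1$ with $|N(X_1)|\leq2\sigma$. It remains to show that $A\setminus B\subseteq N[X_1]$. Otherwise $A\setminus(B\cup N[X_1])$ contains a piece $X_2$, by Lemma~\ref{l:piece} with $b=4\sigma$. Let $(C,D)$ be a separation of minimum order with $X_1$ and $X_2$ on different sides. Its order is at most $|N(X_1)|\leq2\sigma$. Name the sides so that $X'\subseteq D$.

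The separation $(A\cup C,B\cap D)$ has $X$ and $X'$ on different sides, so its order is at least $|A\cap B|$. By submodularity, $(A\cap C,B\cup D)$ has order at most $|C\cap D|$. It has $X_1$ and $X_2$ on different sides, so it is efficient. But $A\cap C$ does not contain both $X_1$ and $X_2$, which contradicts the minimality of $|A|$.
\end{proof}

In the first outcome of Lemma~\ref{l:leaf}, put $A:=V(G)$, $B:=\emptyset$ and $k:=0$. In both outcomes regard the vertices of $A\cap B$ as the roots of $G[A]$, and define $m$ and $M$ as in Lemma~\ref{l:rooted}. Then $m=t+o(t)$ and $M=o(t^2)$. By (G1) and (G3), $G[A]$ has minimum degree greater than $f-1\geq0.49t$. Applying (G1) to $A\setminus B$ gives $\binom m2+km-M>fm$, that is,
\begin{equation}\label{e:count}
m-\frac{2M}m>2f-2k+1.
\end{equation}

In (S2) let $h:=0$. In (S1), use Lemma~\ref{l:cut} to choose an integer $h\to\infty$ with $h=o(t)$ and $f\geq\beta+h$. In both cases, each subgraph of $H$ is a contraction of an $O(1)$-degenerate graph that has maximum degree $o(t)$ and at most $h$ more vertices. In (S1) this is achieved by replacing each vertex of large degree by a path whose vertices each inherit at most $\lceil2dt/h\rceil$ edges. If the vertex was a root, we make one vertex of the path the root. So Lemma~\ref{l:rooted} applies to rooted subgraphs of $H$, with $\ell+h$ in place of $\ell$.

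If $k=0$, then \eqref{e:count} and $f\geq t/2-1+h$ give $t+h<m+1-2M/m$. Hence $t+h\leq m-\lfloor2M/m\rfloor$, and $H$ is a minor of $G[A]$, a contradiction.

Assume that $k\geq1$. We choose disjoint sets $R,S\subseteq V(H)$ with $N(R)\subseteq S$, $|S|=k$ and $|R|\leq t/2$. Put $\ell:=t-k-|R|$.
\begin{itemize}
\item If $k\to\infty$, take $R$ and $S$ from Lemma~\ref{l:cut}. Then \eqref{e:count} gives
\[
\ell+h+2k\leq t-2k-1+h<m-2M/m.
\]
\item If $k=O(1)$ and $\ell_k\geq t/2$, take $S$ attaining $\ell_k$, and let $R$ be the union of all components of $H-S$ except a largest one. Then $\ell=\ell_k$. As $f\geq k-1+\ell_k/2+h$, inequality \eqref{e:count} gives $\ell+h<m+1-2M/m$. Hence $\ell+h\leq m-\lfloor2M/m\rfloor$.
\item If $k=O(1)$ and $\ell_k<t/2$, take $S$ attaining $\ell_k$, and let $R$ be a union of components of $H-S$ with $t/5\leq|R|\leq t/2$. Then $\ell\leq4t/5$.
\end{itemize}
Fix a bijection between $S$ and $A\cap B$. In each case Lemma~\ref{l:rooted} gives a rooted model in $G[A]$ of the graph obtained from $H-R$ by deleting the edges inside $S$.

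Shorten the $k$ paths of Lemma~\ref{l:leaf} so that they meet $X'$ only at their ends, and take these ends as the roots of $G[X']$. Since $|R|\leq t/2$, Lemma~\ref{l:rooted}(a) gives a rooted model of $H[R\cup S]$ in $G[X']$. The two models and the paths together form a model of $H$ in $G$. This contradiction finishes the case of small pieces.

\section{Large pieces}\label{s:large}

We may now assume that there is a piece $X$ whose size $N:=|X|$ satisfies $N/t\to\infty$. By (G2), $G[N[X]]$ has at most $(f+o(t))N$ edges. In particular, the degrees of the vertices of $X$ sum to at most $3tN$.

\subsection{Structure}

We first show that $G[X]$ is close to a complete bipartite graph with $\tau$ vertices on one side. Let $A_\mu$ be the set of vertices of $G$ with at least $\mu N$ neighbours in $X$.

\begin{lem}\label{l:few}
For every fixed $\mu>0$ we have $|A_\mu|\leq\tau+o(t)$.
\end{lem}

\begin{proof}
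Otherwise, for some fixed $\gamma>0$, there is a set $A\subseteq A_\mu\cap X$ of size $\lceil\tau+\gamma t\rceil$. A random choice gives $B\subseteq X\setminus A$ of size $\lceil10t/\mu\rceil$ in which each vertex of $A$ has at least $5t$ neighbours. Apply Lemma~\ref{l:glue} to $A\cup B$. In the resulting subgraph, all but $o(t)$ vertices of $A$ have at least $4t$ neighbours in $B$.

Each bag $J$ is a minor of $K_{\tau(J),\v(J)}$. Place the bags in turn, using $\tau(J)$ vertices of $A$ and $\v(J)$ vertices of $B$ for the bag $J$. At every stage at least $\gamma t/2$ unused vertices of $A$ have at least $2t$ unused neighbours in $B$. So Erd\H{o}s's theorem with $i=2$ provides the next complete bipartite graph. We obtain an $H^\circ$ minor, a contradiction.
\end{proof}

The use of disjoint dense neighbourhoods in the next proof comes from~\cite{Tho01}.

\begin{lem}\label{l:many}
We have $\tau=f-o(t)$, and there are $\tau-o(t)$ vertices that each have $(1-o(1))N$ neighbours in $X$.
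\end{lem}

\begin{proof}
Fix a small $\gamma>0$. All but $\gamma N$ vertices of $X$ have degree at most $3t/\gamma$. Start with $U:=N(X)$. While one of these vertices $v$ has fewer than $f-\gamma t$ neighbours in $U$, add $N(v)\setminus U$ to $U$. By (G1) and (G3), the added set is a non-empty subset of $X$ that induces a graph of minimum degree at least $\gamma t-1$.

Suppose that there are $K:=\lceil4/\gamma\rceil$ steps. Apply Lemma~\ref{l:glue} to the union of the first $K$ added sets. In the resulting subgraph each of these sets still spans a graph of density at least $\gamma t/2-o(t)$. By \eqref{e:part}, each therefore contains any $(1/K)$-part as a minor. This gives an $H^\circ$ minor, a contradiction.

So the process stops with $|U|=O(t)$, and $\sum_{u\in U}|N(u)\cap X|\geq(f-3\gamma t)N$. Fix $\mu>0$ with $\mu|U|\leq\gamma t$. Then
\[
\sum_{a\in A_\mu}|N(a)\cap X|\geq(f-4\gamma t)N,\qquad\text{while}\qquad|A_\mu|\leq\tau+o(t)\leq f+o(t).
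\]
As $\gamma$ is arbitrary, the lemma follows.
\end{proof}

In particular $\tau\geq t/2-o(t)$. Let $P$ be the vertex set of the subgraph given by Lemma~\ref{l:forest}, and put $s_0:=12d$. In (S3), instead let $P$ be the vertex set of the subgraph in the hypothesis of Theorem~\ref{t:hubs}, and put $s_0:=1$. Apply Lemma~\ref{l:useful} to obtain a constant $C$ and $\Omega(t)$ sets $W$, which we call \emph{useful}.

Fix $\mu>0$, sufficiently small in terms of $d$ and $C$. Put $A:=A_\mu$ and $k:=|A|$. By the last two lemmas, $k=\tau+o(t)=f+o(t)$, and there are $(k-o(t))N$ edges between $A$ and $X\setminus A$. So $G[N[X]]$ has only $o(tN)$ other edges. Hence there is a set $B\subseteq X\setminus A$ with $|B|=(1-o(1))N$ in which every vertex has $o(t)$ non-neighbours in $A$ and $o(t)$ neighbours outside $A$.

Let $p_a\geq\mu-o(1)$ be the proportion of vertices of $B$ adjacent to $a\in A$. Put
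\[
m:=\sum_{a\in A}(1-p_a),\qquad j:=\tau-k,\qquad y:=f-k+m.
\]
All three are $o(t)$ in absolute value. Let $Y$ be the subgraph of $G-A$ formed by $B$ and all edges of $G-A$ that meet $B$. Then $|V(Y)\setminus B|=o(N)$, and:
\begin{enumerate}[(Y1)]
\item every vertex of $Y$ has $o(t)$ non-neighbours in $A$;
\item $Y$ has maximum degree at most $\mu N$;
\item $\e(Y)>y|B|$.
\end{enumerate}
Here (Y1) follows from (G3), (Y2) from the definition of $A$, and (Y3) from (G1) applied to $B$.

\subsection{Embedding}

We place most of a vertex cover of $H$ in $A$ and make up any shortfall with stars in $Y$.

\begin{lem}\label{l:embed}
Let $H'$ be an $O(1)$-degenerate graph with $O(t)$ vertices, and let $S\subseteq V(H')$ satisfy $t/3\leq|S|\leq k$ and $m=O(k-|S|+1)$. Let $\Sigma$ be $H'-S$ without its isolated vertices. Suppose that:
\begin{itemize}
\item every vertex outside $S$ has degree $o(t)$;
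\item only $o(t)$ vertices of $S$ have a neighbour in $\Sigma$, and each has $O(1)$ such neighbours;
\item $\Sigma$ has a model in $Y$ with $o(t)$ vertices.
\end{itemize}
Then $H'$ is a minor of $G$.
\end{lem}

\begin{proof}
Obtain $J$ from $H'$ by deleting the edges of $\Sigma$ and subdividing each edge inside $S$ once. Then $J$ is bipartite with $S$ as one side. Let $L\subseteq S$ consist of at least $|S|/2$ vertices of bounded degree, and let $L'$ be the set of those with no neighbour in $\Sigma$.

Map each vertex of $\Sigma$ to a vertex of its branch set in $Y$. Embed the rest of $J-L$ in a degeneracy order, so that each vertex has $O(1)$ neighbours embedded before it. Since $m=o(t)$, all but $o(t)$ vertices $a\in A$ have $p_a=1-o(1)$. Map each vertex of $S\setminus L$ to an available one of these; this is possible by (Y1). Map each other vertex to a uniformly random available vertex of $B$ outside the model of $\Sigma$; there are $(1-o(1))|B|$ of these.

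Lemma~\ref{l:complete} now applies with $q_a=(1+o(1))(1-p_a)\leq1-\mu/2$ and $z=k-|S|$. The resulting embedding of $J$ and the model of $\Sigma$ together give an $H'$ minor.
\end{proof}

\begin{lem}\label{l:nostars}
Let $h$ be an integer with $0\leq h\leq\sqrt t$, and suppose that $h\to\infty$ or $\Delta=o(t)$. Put $w:=j+h+\lceil m/2\rceil$. Then $w>0$, and $Y$ does not contain $Cw$ disjoint stars with $s_0$ leaves.
\end{lem}

\begin{proof}
Suppose otherwise. Choose $\max\{w,0\}=o(t)$ useful sets. For each chosen $W$ and each $v\in N(W)$, add a new vertex $v_W$ adjacent to $v$, and move the edges between $v$ and $W$ from $v$ to $v_W$. The resulting graph $H'$ has $H$ as a minor. It is $O(1)$-degenerate, since the new vertices and the vertices of the chosen sets have bounded degree.

Obtain $S$ from $T$ by replacing $T\cap W$ with $(W\setminus P)\cup\{v_W:v\in N(W)\}$ for each chosen $W$. By Lemma~\ref{l:useful}, each replacement reduces the size by at least one. If $h\to\infty$, also add to $S$ the at most $h$ vertices of degree greater than $2dt/h$ in $H$. Then
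\[
\tau-o(t)\leq|S|\leq\tau+h-w\leq k-m/2.
\]
The non-trivial components of $H'-S$ are stars with at most $s_0$ leaves inside the chosen sets, and there are at most $C$ in each set. Their neighbours have bounded degree in $H'$. So Lemma~\ref{l:embed} gives an $H$ minor in $G$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:additive}, \ref{t:family} and~\ref{t:stars}}

Suppose that we are in (S1), (S2) or (S4). Put $g:=f-\tau+1\geq0$, so that $y=g+j-1+m$. In (S1) and (S4) we have $g\to\infty$, and we take $h:=\lfloor\min\{g/2,\sqrt t\}\rfloor$. In (S2) we take $h:=0$. The number $w$ in Lemma~\ref{l:nostars} satisfies
\begin{equation}\label{e:w}
0<w\leq y+2-\frac{g+m}2.
\end{equation}

Suppose that $y\geq2s_0$. Then $w\leq2y$. By (Y2) and the choice of $\mu$, fewer than $Cw$ stars with $s_0$ leaves meet at most $2Cy(s_0+1)\mu N\leq y|B|/2$ edges of $Y$. By (Y3), after deleting them some vertex of $B$ still has more than $y/2\geq s_0$ neighbours in $Y$. So we can greedily find $Cw$ disjoint stars, contrary to Lemma~\ref{l:nostars}.

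Hence $y<2s_0=24d$, and \eqref{e:w} shows that $g$ and $m$ are bounded. This excludes (S1) and (S4), and so proves Theorems~\ref{t:additive} and~\ref{t:family}.

We are left with (S2). If $j\leq0$, then Lemma~\ref{l:embed} with $H'=H$ and $S=T$ gives a contradiction. So $1\leq j\leq y+1\leq j_0$. Put $s:=s_j$. Since $\tau\geq0.49t$, the assumption in (S2) gives
\begin{equation}\label{e:s}
\frac{s-1}2\leq f-k\leq y<24d.
\end{equation}
By the definition of $s_j$, there is a set $S\subseteq V(H)$ of size $k$ such that the non-trivial components of $H-S$ are at most $j$ stars, each with at most $s$ leaves. As $\Delta=o(t)$ and $m=O(1)$, the next lemma and Lemma~\ref{l:embed} give an $H$ minor in $G$. This completes the proof of Theorem~\ref{t:stars}.

\begin{lem}
The graph $Y$ contains $j$ disjoint models of $K_{1,s}$, each with at most $3s$ vertices.
\end{lem}

\begin{proof}
Let $Z$ be the vertex set of a maximal collection of such models, and suppose that there are fewer than $j$. Then $|Z|\leq3sj$, and $Y-Z$ has maximum degree less than $s$. Let $B'$ be the set of vertices in $B\setminus Z$ with no neighbour in $Z$. By (Y2), at most $3sj\mu N+o(N)$ vertices of $Y-Z$ lie outside $B'$. Both $s$ and $j$ are bounded in terms of $d$, and $\mu$ is small. So some $v\in B'$ is at distance greater than $2s$ in $Y-Z$ from all these vertices.

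It follows that the ball of radius $2s$ around $v$ in $G-A$ lies in $B'$, and that each of its vertices has fewer than $s$ neighbours in $G-A$. If this ball is a component $K$ of $G-A$, then $K$ meets at most $(k+\frac{s-1}2)|K|\leq f|K|$ edges, by \eqref{e:s}. This contradicts (G1).

So the ball contains a shortest path $v_0v_1\dots v_{2s}$ of $G-A$. Then $v_1$ has two neighbours in $G-A$, so $s\geq3$, and \eqref{e:s} gives $f-1\geq k$. By (G3), for $0\leq i<s$ the vertices $v_{2i}$ and $v_{2i+1}$ have a common neighbour $w_i\notin A$. Since the path is shortest, the $w_i$ are distinct and do not lie on it. They are not in $Z$, by the definition of $B'$. The path $v_0\dots v_{2s-1}$ and the vertices $w_i$ form a further model of $K_{1,s}$, contrary to maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hubs}}

Finally, suppose that we are in (S3). Here $s_0=1$ and $y=j-1+m$. Let $\nu$ be the size of a maximum matching in $Y$. By (Y2) and (Y3), $y\leq3\mu\nu$, and so $Cy\leq\nu/2$. The number $w$ in Lemma~\ref{l:nostars} is at most $y+2+h-m/2$. If $\nu+m+\max\{0,-y\}\to\infty$, then we can let $h\to\infty$ slowly enough that $Cw\leq\nu$, contradicting that lemma. So $\nu$, $m$, $y$ and $j$ are all bounded.

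Let $A'$ be the union of $A$ and the vertex set of a maximum matching in $Y$, and let $B':=B\setminus A'$. Then $|A'|=\tau+O(1)$. Every vertex of $B'$ has all its neighbours in $A'$, and by (G1) it has at least $\tau$ of them.

While some $a\in A'$ has $\Omega(N)$ non-neighbours in $B'$, replace $B'$ by this set of non-neighbours and delete $a$ from $A'$. This preserves the last two properties of $B'$, so there are only $O(1)$ steps. At the end $|B'|=\Omega(N)$ and $|A'|=\tau+i$ for some bounded $i\geq0$. Each vertex of $B'$ has at most $i$ non-neighbours in $A'$, and each vertex of $A'$ has $o(N)$ non-neighbours in $B'$. If $i=0$, then $G$ contains $K_{\tau,t}$ and hence an $H$ minor. So $i\geq1$.

Let $u_1$ and $u_2$ be two vertices of $I$ of largest degree. As $H$ has no $K_{3,3}$ subgraph, every other vertex of $I$ has at most $0.7\tau$ neighbours. Obtain $J$ from $H$ by subdividing each edge inside $T\cup\{u_2\}$ once. Then $J$ is bipartite with sides $T\cup\{u_2\}$ and $Q$, say. Let $L$ be the set of vertices of $T$ of degree at most $200$. Then $|L|\geq0.9\tau$. Put $p:=200i$.

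There is a set $L^*\subseteq L$ of bounded size in which every vertex of $Q\setminus\{u_1\}$ has at least $p$ non-neighbours. To obtain it, take any $p$ vertices of $L$ and, for each of their neighbours other than $u_1$, add $p$ non-neighbours of that vertex from $L$.

We now embed $J$. Map $u_1$ to any $b\in B'$, and choose a set $A''\subseteq A'$ of $\tau$ neighbours of $b$. Map $u_2$ to a vertex $a^*\in A'\setminus A''$. Map the vertices of $N(L^*)\setminus\{u_1\}$ to neighbours of $a^*$ in $B'$ whose sets of non-neighbours in $A'$ are pairwise disjoint. This can be done greedily, since each choice excludes only $o(N)$ vertices of $B'$. Embed the rest of $J-L$ greedily in a degeneracy order, mapping $T\setminus L$ into $A''$ and $Q$ into $B'$.

Exactly $|L|$ vertices of $A''$ remain unused. Each of them is non-adjacent to the image of at most one vertex of $N(L^*)$, and that vertex is not $u_1$. So it fits at least $p$ vertices of $L$, in the sense of Section~\ref{s:complete}. Each vertex of $L$ is fitted by all but at most $p$ of the unused vertices. By (H) the embedding extends to $J$, and $H$ is a minor of $G$. This contradiction proves Theorem~\ref{t:hubs}.\qed

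\end{document}
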